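\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\vare}{\varepsilon}

\begin{document}
\title{Elementary proofs of Chae's Liouville-type theorems for the forced Euler and the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Chae. The first says that a steady Euler flow in $\R^N$ with a single-signed force is at rest if $|v|^2+|p|\in L^{\frac q2}$; we obtain it for all $q\in[1,\infty)$. The second says that a steady Navier-Stokes flow in $\R^3$ which tends to zero at infinity is at rest if $\Delta v\in L^{\frac65}$. Both follow from one integration by parts against a truncation of the head pressure. Beyond calculus and measure theory, the only tool is the Sobolev inequality. We use no singular integrals, no regularity theory for the Stokes system, no maximum principle and no level surfaces.\\
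\ \\
\noindent{\bf AMS Subject Classification Number:} 35Q30, 35Q31, 35B53\\
\noindent{\bf keywords:} steady solutions, Liouville-type theorem, head pressure, truncation
\end{abstract}

\section{Main theorems}

\subsection{The forced steady Euler equations}

Let $N\geq 2$. Our first system, posed in $\R^N$, is
\begin{equation}\label{euler}
\left\{\begin{aligned} &(v\cdot\nabla)v=-\nabla p+\Phi,\\ &\mathrm{div}\,v=0.\end{aligned}\right.
\end{equation}
The force $\Phi$ is a continuous vector field, which may depend on $x$, on $v$ and on finitely many derivatives of $v$. The form of this dependence plays no role. We ask only that
\begin{equation}\label{sign}
\Phi\cdot v\geq 0\ \text{ on }\R^N\qquad\text{or}\qquad \Phi\cdot v\leq 0\ \text{ on }\R^N,
\end{equation}
and that
\begin{equation}\label{strict}
\Phi(x)\cdot v(x)\neq 0\quad\text{whenever}\quad v(x)\neq 0.
\end{equation}
The model case is the damping $\Phi=-v$. The following result is Theorem 1.1 of Chae \cite{cha1}, where it is proved for $q>\frac{3N}{N-1}$.

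\begin{theorem}\label{thmE}
Let $(v,p)$ be a $C^1$ solution of \eqref{euler}--\eqref{strict}. If
\begin{equation}\label{lq}
\int_{\R^N}\left(|v|^2+|p|\right)^{\frac q2}dx<\infty
\end{equation}
for some $q\in[1,\infty)$, then $v=0$.
\end{theorem}

\noindent{\em Remark 1.1 } As in \cite{cha1}, the equations are understood pointwise. Our proof applies unchanged if $v$ is continuous, $v,p\in W^{1,1}_{loc}$, and \eqref{euler} holds almost everywhere.

\medskip
\noindent{\em Remark 1.2 } The proof in \cite{cha1} uses powers of the positive and negative parts of the {\em head pressure}
$$Q=p+\tfrac12|v|^2$$
as multipliers. The exponent is matched to $q$ and $N$, and this produces the lower bound on $q$. Our multiplier is bounded and vanishes where $Q$ is small, so no exponents have to be matched.

\subsection{The steady Navier-Stokes equations in $\R^3$}

Our second system is
\begin{equation}\label{ns}
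\left\{\begin{aligned} &(v\cdot\nabla)v=-\nabla p+\Delta v,\\ &\mathrm{div}\,v=0\end{aligned}\right.
\end{equation}
in $\R^3$, together with
\begin{equation}\label{decay}
v(x)\to0\quad\text{as}\quad|x|\to\infty.
\end{equation}
Solutions with $\nabla v\in L^2$ are called D-solutions. To our knowledge it is still open whether they all vanish. They do if $v\in L^{\frac92}$, by a theorem of Galdi \cite{gal}. Chae \cite[Theorem 1.2]{cha1} found a sufficient condition which scales like the Dirichlet integral.

\begin{theorem}\label{thmNS}
If a smooth solution of \eqref{ns}--\eqref{decay} has $\Delta v\in L^{\frac65}(\R^3)$, then $v=0$.
\end{theorem}

\noindent{\em Remark 1.3 } The proof in \cite{cha1} first obtains $\nabla v\in L^2$ from the Calder\'on-Zygmund and Sobolev inequalities. It then quotes Galdi's theorem that the pressure of a D-solution has a limit at infinity \cite[Theorem X.5.1]{gal}, which rests on the regularity theory of the Stokes system. Finally it uses Sard's theorem and treats the sets $\{Q>0\}$, $\{Q<0\}$ and $\{Q=0\}$ separately.

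Two later works are close to ours. In \cite{cha2} Chae combines Galdi's theorem, the maximum principle for the equation
\begin{equation}\label{dq}
\Delta Q-v\cdot\nabla Q=|\mathrm{curl}\,v|^2,
\end{equation}
and the divergence theorem on level surfaces to get $Q<0$ and $\int_{\{|Q|>\lambda\}}v\cdot\nabla Q\,dx=0$ for a nontrivial D-solution. Letting $\lambda\to0$ in this identity gives the shortest route to Theorem \ref{thmNS} that we can extract from the literature. Lerner \cite{ler} shows that a D-solution vanishes if the positive or the negative part of $\Delta Q$ is integrable, and deduces Theorem \ref{thmNS} from this through \eqref{dq}. He also proves a low-frequency version of it, using a regularity theory in Wiener algebras.

\medskip
\noindent{\em Remark 1.4 } The idea of testing with a function of $Q$, and the cancellation just mentioned, are Chae's. Our simplification is that the cancellation needs neither a sign of $Q$, nor a pointwise limit, nor regular level sets. It is enough that $Q$ tends to a constant {\em in measure}, and this can be read off from \eqref{ns} by the Sobolev inequality. Thus Galdi's theorem, the Calder\'on-Zygmund inequality, Sard's theorem, the maximum principle and \eqref{dq} itself all drop out, and one lemma serves for both theorems. The devices in the lemma are classical: truncation as in Stampacchia \cite{sta}, renormalization as in DiPerna and Lions \cite{dl}, and Gaffney's cut-off argument for integrable vector fields \cite{gaf}.

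\section{Proof of the Main Theorems}

We write $[s]_\pm=\max\{0,\pm s\}$. For $0<\vare<1$ let $T_\vare:\R\to\R$ be the odd function given by
$$T_\vare(s)=\left[\min\{s,1/\vare\}-\vare\right]_+\qquad(s\geq0).$$
It vanishes on $[-\vare,\vare]$, satisfies $|T_\vare(s)|\leq\min\{|s|,1/\vare\}$, and $T_\vare(s)\to s$ as $\vare\downarrow0$. For $f\in C^1(\R^N)$ the function $T_\vare(f)$ is locally Lipschitz, and almost everywhere
\begin{equation}\label{chain}
\nabla T_\vare(f)={\bf 1}_{\{\vare<|f|<1/\vare\}}\nabla f,\qquad \nabla f=0\ \text{ on }\{f=0\}
\end{equation}
(see \cite[Section 7.4]{gt}). Integrals with no domain indicated are over the whole space.

\begin{lemma}\label{lem}
Let $v\in C^1(\R^N;\R^N)\cap L^q$, $1\leq q<\infty$, with $\mathrm{div}\,v=0$. Let $f\in C^1(\R^N)$ be such that $\{|f|>\vare\}$ has finite measure for every $\vare>0$. Then
\begin{equation}\label{balance}
\int[v\cdot\nabla f]_+\,dx=\int[v\cdot\nabla f]_-\,dx\qquad\text{in }[0,\infty].
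\end{equation}
\end{lemma}

\noindent{\bf Proof } Let $\sigma_R(x)=\min\{1,[2-|x|/R]_+\}$, so that $|\nabla\sigma_R|\leq1/R$ and $\sigma_R\uparrow1$ as $R\uparrow\infty$. Since $\mathrm{div}\,v=0$, we have $\int v\cdot\nabla\big(\sigma_RT_\vare(f)\big)\,dx=0$. Hence, by \eqref{chain},
$$
\left|\int_{\{\vare<|f|<1/\vare\}}\sigma_R\,v\cdot\nabla f\,dx\right|
=\left|\int T_\vare(f)\,v\cdot\nabla\sigma_R\,dx\right|
\leq\frac1{\vare R}\int_{\{|f|>\vare\}}|v|\,dx .
$$
The last integral is finite by H\"older's inequality. Let $R\uparrow\infty$ and then $\vare\downarrow0$, applying monotone convergence to $[v\cdot\nabla f]_+$ and $[v\cdot\nabla f]_-$ separately. This gives \eqref{balance} with both integrals taken over $\{f\neq0\}$. By \eqref{chain} the set $\{f=0\}$ contributes nothing. $\square$

\bigskip
\noindent{\bf Proof of Theorem \ref{thmE} } By \eqref{lq} and Chebyshev's inequality, Lemma \ref{lem} applies with $f=Q$. The scalar product of \eqref{euler} with $v$ is $v\cdot\nabla Q=\Phi\cdot v$. By \eqref{sign} one side of \eqref{balance} is zero, and therefore both are. Hence $\Phi\cdot v=0$, and \eqref{strict} gives $v=0$. $\square$

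\bigskip
For Theorem \ref{thmNS} we need the Sobolev inequality in the following standard form (see \cite[Section II.6]{gal}). If $1\leq r<3$ and $f$ is locally Lipschitz on $\R^3$ with $\nabla f\in L^r$, then there is a constant $c$ such that
\begin{equation}\label{sob}
\|f-c\|_{L^{\frac{3r}{3-r}}}\leq C_r\|\nabla f\|_{L^r}.
\end{equation}
Of course $c=0$ if $f$ has compact support.

\bigskip
\noindent{\bf Proof of Theorem \ref{thmNS} } {\em The velocity.} Let $w$ be a component of $v$. By \eqref{decay}, $T_\vare(w)$ has compact support. Hence \eqref{chain} and an integration by parts give
\begin{equation}\label{trunc}
\|\nabla T_\vare(w)\|_{L^2}^2=\int_{\{\vare<|w|<1/\vare\}}|\nabla w|^2dx=-\int T_\vare(w)\,\Delta w\,dx .
\end{equation}
By \eqref{sob} and H\"older's inequality it follows that
$$\|T_\vare(w)\|_{L^6}^2\leq C\|T_\vare(w)\|_{L^6}\|\Delta w\|_{L^{\frac65}}.$$
So $w\in L^6$ by Fatou's lemma, and $w\Delta w\in L^1$. Let $\vare\downarrow0$ in \eqref{trunc}, by monotone and dominated convergence, and sum over the components. We obtain
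\begin{equation}\label{energy}
v\in L^6,\qquad v\cdot\Delta v\in L^1,\qquad \int|\nabla v|^2dx=-\int v\cdot\Delta v\,dx<\infty .
\end{equation}

{\em The pressure.} By \eqref{energy} and H\"older's inequality,
$$\nabla p=\Delta v-(v\cdot\nabla)v\in L^{\frac65}+L^{\frac32}.$$
Let $B$ be the unit ball and $\bar p=|B|^{-1}{\bf 1}_B*p$. By Young's inequality, convolution with ${\bf 1}_B$ maps both $L^{\frac65}$ and $L^{\frac32}$ into $L^{\frac32}$. Thus $\nabla\bar p\in L^{\frac32}$, and \eqref{sob} gives $\bar p-c\in L^3$ for some constant $c$. Moreover
$$|p(x)-\bar p(x)|\leq\frac1{|B|}\int_B\int_0^1|\nabla p(x-ty)|\,dt\,dy .$$
The right hand side is an average of translates of $|\nabla p|$, so it lies in $L^{\frac65}+L^{\frac32}$ by Minkowski's inequality. Therefore
$$Q-c=\tfrac12|v|^2+(\bar p-c)+(p-\bar p)\in L^3+L^{\frac32}+L^{\frac65},$$
and $\{|Q-c|>\vare\}$ has finite measure for every $\vare>0$.

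{\em Conclusion.} The scalar product of \eqref{ns} with $v$ is $v\cdot\nabla Q=v\cdot\Delta v$, and this function is integrable by \eqref{energy}. Lemma \ref{lem} with $f=Q-c$ shows that its integral is zero. Then \eqref{energy} gives $\nabla v=0$, and $v=0$ by \eqref{decay}. $\square$

\bigskip
\noindent{\em Remark after the proof of Theorem \ref{thmNS}: } The truncation does its work in the cut-off error. For a D-solution the energy flux $(Q-c)v$ is known to lie in $L^2$, which bounds the error of a plain cut-off at radius $R$ only by $o(R^{\frac12})$. The truncated flux $T_\vare(Q-c)v$ lies in $L^1$, and its error is $O(R^{-1})$. The hypothesis $\Delta v\in L^{\frac65}$ then allows us to remove the truncation. For a general D-solution both sides of \eqref{balance} might be infinite, so the argument does not settle the open problem.

\end{document}
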